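\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\G}{\mathcal{G}}
\begin{document}
\title{Marginal Smoothing of a Randomly Chipped Rock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We analyze the chipping model in which a randomly chosen corner of a convex
  polygon is repeatedly cut off at random points of its two sides.  If the
  cut fractions $U$ satisfy $\av{\ln[U/(1-U)]}\le0$, the limiting shape has
  no corners; otherwise all of its curvature sits in corners.  Uniform cuts
  are exactly critical.  For them the largest of the $N$ corner angles decays
  only as $(\ln N)^{-1/2}$ and obeys a Fr\'echet law, while the
  angle-weighted distribution of $\ln(1/\theta)/\sqrt{\ln N}$ is
  half-Gaussian.  The limiting shape is strictly convex and continuously
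  differentiable, but its curvature is carried by a set of dimension zero.
  We also obtain the average limiting shape in closed form.
\end{abstract}
\maketitle

\section{Introduction and Model}

Durian et al.\ observed that clay pebbles worn by repeated collisions become
smooth without becoming circular \cite{DD}.  Krapivsky and Redner \cite{KR}
proposed a minimal description of this process, in which a random corner of a
polygon is cut off together with part of its two sides.  They found the
distribution of the deflection angles $\theta$ when each chip halves an angle
or divides it uniformly at random.  Under either rule $\ln(1/\theta)$ grows
in proportion to $\ln N$, where $N$ is the number of corners, and the largest
angle decays as a power of $N$.  They studied the shape itself by simulation.

These two rules leave out the geometry.  When the cut points are random, the
division of an angle depends on the ratio of the adjacent sides.  A corner
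between a long and a short side passes nearly all of its angle to one of its
two children.  We show that this effect changes the answer qualitatively.

Later work on abrasion includes continuum models \cite{RMD}, simulations of
chipped polyhedra \cite{Priour}, and the dimension of the edge net of a
polyhedron whose vertices are all chipped at once \cite{BDS}.  The closest
rigorous results in the plane concern deterministic corner cutting.  If all
corners are cut simultaneously at a fixed fraction of each side, the limit is
de Rham's curve, which is differentiable when the fraction is at most $1/3$
\cite{dR}.  There are smoothness criteria for nonuniform cuts
\cite{dB,GQ}, and an area formula for simultaneous cuts \cite{Kh}.  We know
of no earlier result on the angles or the smoothness of the random model with
its geometry retained.

The model is as follows.  Start from any convex polygon.  Choose a corner
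uniformly at random, and cut its two sides at fractions $U$ and $U'$ of their
lengths, measured from the corner.  All fractions are independent and
identically distributed.  Except in Sec.~\ref{sec-ext} they are uniform on
$(0,1)$.  Reference~\cite{KR} does not spell out the distribution, but this
choice gives averages that match the simulations there
(Sec.~\ref{sec-mean}).  The polygons decrease to a convex set $K_\infty$.

We prove four results.  (i) For every $x>0$, as $N\to\infty$,
\begin{equation}
\label{main-dist}
\sum_{i:\,\ln(1/\theta_i)\le x\sqrt{\ln N}}\frac{\theta_i}{2\pi}
\;\to\;{\rm erf}\Big(\frac{3\sqrt3}{\pi^2}\,x\Big)
\end{equation}
in probability, so this law holds in a single realization.  (ii) The largest
angle satisfies
\begin{equation}
\label{main-max}
\Prob\big\{\theta_{\max}\sqrt{\ln N}\le x\big\}\to e^{-c/x},\quad
c=\frac{12\sqrt3}{\pi^{3/2}} .
\end{equation}
(iii) Almost surely $K_\infty$ is strictly convex and has a continuous
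tangent.  Its curvature is carried by a set of Hausdorff dimension zero, and
the tangent is not H\"older continuous on any arc.  (iv) For a general
distribution of cuts, with $\av{\ln^2[U(1-U)]}<\infty$, put
\begin{equation}
\label{v}
v=\Big\langle\ln\frac{U}{1-U}\Big\rangle .
\end{equation}
If $v\le0$, then almost surely $K_\infty$ has no corners.  If $v>0$, then
almost surely it has infinitely many, and their angles add up to $2\pi$.

It is convenient to chip each corner at unit rate in continuous time $t$.
Then $N$ is a Yule process and $t/\ln N\to1$ almost surely.  The total angle
held by corners above a given threshold can only decrease with time, and so
can $\theta_{\max}$.  It is therefore enough to prove \eqref{main-dist} and
\eqref{main-max} with $t$ in place of $\ln N$.  The letter $C$ denotes
constants that may depend on the initial polygon and may change from line to
line.

In Sec.~\ref{sec-unif} we reduce uniform chipping to a random walk and find
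the average shape.  Results (i)--(iii) are derived in Sec.~\ref{sec-ang}, and
result (iv) in Sec.~\ref{sec-ext}.  Section~\ref{sec-disc} is a short
discussion, and the appendix supplies a law of large numbers needed for (ii).

\section{Uniform Chipping}
\label{sec-unif}

\subsection{Random walk representation}

Fix a direction $\mathbf n$ that is not normal to an initial side.  Almost
surely it is never normal to a later side.  Consider the corner that lies
furthest along $\mathbf n$, and let $a$ and $b$ be the depths of its left and
right neighbors below it, measured along $\mathbf n$.

Three kinds of events change $(a,b)$, each at unit rate.  A chip at either
neighbor multiplies the corresponding depth by a uniform random number.  A
chip at the corner itself, which we call an \emph{own chip}, creates corners
at depths $x=Ua$ and $x'=U'b$.  The shallower one takes over, so the new
depths are
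\begin{equation}
\label{map}
(a',b')=\begin{cases}(a-x,\;x'-x), & x<x',\\ (x-x',\;b-x'), & x>x'.\end{cases}
\end{equation}
Both branches of $(x,x')\mapsto(a',b')$ preserve area.  Their images are the
two parts of the rectangle $[0,a]\times[0,b]$ in which $a-a'<b-b'$ and
$a-a'>b-b'$.  Hence $(a',b')$ is uniform in this rectangle.  In distribution,
an own chip just multiplies $a$ and $b$ by independent uniform numbers.

It follows that $X=\ln(a/b)$ is exactly a random walk.  It jumps at rate 3,
its steps have the density $\frac12e^{-|x|}$, and its variance grows as $6t$.
We call it the Laplace walk and denote its generator by $G$.  Direct
integration gives
\begin{equation}
\label{conv}
e^{-\alpha|x|}*e^{-\beta|x|}
=2\,\frac{\alpha e^{-\beta|x|}-\beta e^{-\alpha|x|}}{\alpha^2-\beta^2},
\end{equation}
where $*$ is convolution, and
\begin{equation}
\label{Gf}
G|x|=3e^{-|x|},\quad
Ge^{-|x|/4}=\tfrac15e^{-|x|/4}-\tfrac45e^{-|x|}.
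\end{equation}

We shall also need the time $\tau$ at which the walk, started from $x\ge0$,
first becomes negative.  With $\kappa^2=\lambda/(\lambda+3)$, the process
$e^{-\kappa X-\lambda t}$ is a martingale, and the undershoot below zero is a
unit exponential.  Thus $\av{e^{-\lambda\tau}}=(1-\kappa)e^{-\kappa x}$.
Since $\Prob\{\tau>t\}$ is monotone in $t$, the continuity theorem for
Laplace transforms gives
\begin{equation}
\label{surv}
\Prob\{\tau>t\}\simeq\frac{x+1}{\sqrt{3\pi t}}
\end{equation}
whenever $t\to\infty$ and $x/\sqrt t\to0$.  Here $\simeq$ means that the
ratio tends to 1.

\subsection{The average shape}
\label{sec-mean}

An own chip lowers the support function $h(\mathbf n)$ by $\min(x,x')$, whose
average is $\sqrt{ab}\,(\frac12e^{-|X|/2}-\frac16e^{-3|X|/2})$.  Write the
average of the total future decrease as $\sqrt{ab}\,f(X)$.  The function $f$
is bounded because $\av{\sqrt{ab}}$ decays as $e^{-11t/9}$.  Conditioning on
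the first event gives
\begin{equation*}
3f-\tfrac43\,e^{-3|X|/2}*f=\tfrac12e^{-|X|/2}-\tfrac16e^{-3|X|/2}.
\end{equation*}
The kernel has total weight $16/9<3$, so the bounded solution is unique.  By
\eqref{conv} it is
\begin{equation}
\label{f}
f(X)=\frac12\,e^{-|X|/2}-\frac1{2\gamma}\,e^{-\gamma|X|/2},\quad
\gamma=\sqrt{\frac{11}3}.
\end{equation}

This determines the average support function of $K_\infty$ for every initial
polygon.  For a unit square centered at the origin, and a direction at an
angle $\alpha\le\pi/4$ to a side normal,
\begin{equation}
\label{h}
\av{h}=\frac{\cos\alpha}{2}
+\frac{\sqrt{\sin\alpha\cos\alpha}}{2\gamma}\,(\tan\alpha)^{\gamma/2}.
\end{equation}
Even the average shape is not a circle, since $\av h$ equals $0.5$ along the
axes and about $0.538$ along the diagonals.  By Cauchy's formula the average
perimeter is $8\int_0^{\pi/4}\av h\,d\alpha\approx3.298$.

The area $A$ can be handled as in the deterministic case \cite{Kh}.  Let $B$
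be the sum of the areas of the triangles spanned by each corner and its two
neighbors.  Chipping a corner whose triangle has area $T$ removes the area
$UU'T$ and replaces $T$ by $[(1-U)U'+U(1-U')]T$.  It also multiplies the two
neighboring triangles by $1-U$ and $1-U'$.  Therefore
$d\av A/dt=-\av B/4$ and $d\av B/dt=-3\av B/2$, so that
\begin{equation}
\av{A_\infty}=A_0-B_0/6 .
\end{equation}
For the unit square this is $2/3$.  The simulations of Ref.~\cite{KR} show
sharp peaks at an area near $0.67$ and a perimeter near $3.3$.

\section{Corner Angles}
\label{sec-ang}

\subsection{A tagged corner}

The \emph{family} of a corner consists of all its descendants.  If the
ancestor has angle $\phi$, orient the plane so that its sides have slopes
$\pm\tan(\phi/2)$.  For a member of the family, let $\delta$ be the
difference between the slopes of its two sides.  Let $\ell$ and $\ell'$ be
the horizontal extents of its left and right sides, and put
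$r=\ln(\ell/\ell')$.  Its angle lies between $\delta\cos^2(\phi/2)$ and
$\delta$, and $r$ differs from the logarithm of the true side ratio by at
most $|\ln\cos(\phi/2)|$.

At an own chip the right child receives a fraction $q$ of $\delta$ and a new
ratio $r'$, where
\begin{equation}
\label{child}
q=\frac{Ue^r}{Ue^r+U'},\qquad r'=\ln\frac{Ue^r+U'}{1-U'} .
\end{equation}
The left child receives the fraction $1-q$, and its ratio follows by
reflection.  A chip at the left or right neighbor lowers or raises $r$ by a
unit exponential.

As is usual for fragmentation \cite{Bertoin}, we tag a point chosen uniformly
in the ancestor's slope interval, whose width is $\delta_0$.  A corner $i$
then carries the tag with probability $\delta_i/\delta_0$.  For the tagged
corner put $Y=\ln(1/\delta)$.  The pair $(Y,r)$ is a Markov process, whose
generator we call $\G$.  The relative position $w$ of the tag in its current
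interval is uniform and independent of the history of $(Y,r)$.

The tag also defines a fixed direction, for which $a/b=\ell w/[\ell'(1-w)]$.
Therefore
\begin{equation}
\label{Xr}
X=r+\ln\frac{w}{1-w}
\end{equation}
is the Laplace walk.  If a bar denotes the average over $w$, then
$\G\bar f=\overline{Gf}$, which is an intertwining in the sense of
Ref.~\cite{RP}.  In particular $\psi(r)=\overline{|X|}=|r|+O(1)$ satisfies
\begin{equation}
\label{psi}
\G\psi=3\,\overline{e^{-|X|}}=6\av{q(1-q)}.
\end{equation}
The last equality holds because both sides equal 6 times the convolution of
the Laplace and logistic densities.  It follows that
$0\le\G\psi\le C(1+|r|)e^{-|r|}$ and $\int_0^\infty\G\psi\,dr=3$.

\medskip\noindent{\it A tail bound.}  The average relative loss of $\delta$
at an own chip is $2\av{q(1-q)}=\G\psi/3$.  Let $T$ be the first time at
which $Y$ has increased by more than $y$.  The relative losses up to time $T$
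add up to at most $y+1$, so \eqref{psi} gives
\begin{equation*}
\av{|X_{\min(t,T)}|}\le\psi(r_0)+3(y+1)\equiv M\quad\text{for all }t.
\end{equation*}
Burkholder's inequality \cite{Burk} states that if a martingale has mean
absolute value at most $M$ at all times, then the sum of its squared jumps
exceeds $t$ with probability at most $3M/\sqrt t$.  For the unstopped walk
this sum has mean $6t$ and variance $O(t)$ at time $t$, so it exceeds $t$
with probability $1-O(1/t)$.  Hence
\begin{equation}
\label{tail}
\Prob\{Y_t-Y_0\le y\}\le C\,\frac{1+|r_0|+y}{\sqrt t}.
\end{equation}
The average number of corners in the family with angle above $\theta$ is at
most $(\delta_0/\theta)\Prob\{\delta_t>\theta\}$.  Since $\theta_{\max}$ is
monotone, we conclude that $\theta_{\max}\to0$ almost surely.

\medskip\noindent{\it Regeneration.}  A chip at a neighbor reverses the sign
of $r$ at rate $e^{-|r|}$.  After such a reversal $|r|$ is a unit
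exponential, independent of the past.  These events therefore cut the history
of $|r|$ and of the increments of $Y$ into independent, identically
distributed cycles.

Let $T_1$ be the first such event.  From any initial state,
$\av{\int_0^{T_1}e^{-|r|}dt}\le1$.  The bounded function
$V=\overline{e^{-|X|/4}}$ is at least a constant times $e^{-|r|/4}$, and
\eqref{Gf} gives $\G V\ge V/10-Ce^{-|r|}$.  By Dynkin's formula,
\begin{equation}
\label{occ}
\Big\langle\int_0^{T_1}e^{-|r|/4}\,dt\Big\rangle\le
C\Big\langle\int_0^{T_1}e^{-|X|/4}\,dt\Big\rangle\le C
\end{equation}
uniformly in the initial state.  The Laplace walk is recurrent, so
\eqref{occ} also shows that $T_1$ is finite.

The measure $dr$ is invariant.  This is clear for chips at the neighbors.
For the right child, \eqref{child} gives $q\,dr=dr'$ on the range
$e^{r'}>U'/(1-U')$, and a given $r'$ lies in this range with probability
$1/(1+e^{-r'})$.  The left child contributes the complementary probability.

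For a regenerative Markov process, the mean occupation measure of a cycle is
the unique invariant measure up to a factor \cite{Asm}.  Each cycle contains
one regeneration and $\int_0^\infty e^{-r}dr=1$, so the occupation measure of
$|r|$ is exactly $dr$ on $(0,\infty)$.  At an own chip $Y$ increases on
average by the entropy of the division, and $\ln[q/(1-q)]$ is a random
translate of $r$.  The mean increase of $Y$ in a cycle is therefore
\begin{equation}
\label{zeta}
\frac12\int_0^1\frac{-q\ln q-(1-q)\ln(1-q)}{q(1-q)}\,dq=\frac{\pi^2}{6}.
\end{equation}

\subsection{The angle distribution}

Let $\nu_t$ be the number of regenerations up to time $t$.  Each cycle
contributes 3 on average to $\int\G\psi\,dt$.  Wald's identity, with
\eqref{occ} for the incomplete cycles, gives
\begin{equation*}
3\av{\nu_t}+O(1)=\av{\psi(r_t)}=\av{|X_t|}\simeq\sqrt{12t/\pi}.
\end{equation*}
By Karamata's theorem \cite{Feller}, the Laplace transform of the duration of
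a cycle is $1-\sqrt{3\lambda}\,[1+o(1)]$ as $\lambda\to0$.  The duration of
$k$ cycles, divided by $k^2$, thus tends in distribution to $3/(2Z^2)$, where
$Z$ is a standard Gaussian.  Equivalently,
$\nu_t/\sqrt t\to\sqrt{2/3}\,|Z|$, a law of Darling--Kac type \cite{DK}.
Combining this with \eqref{zeta} and the law of large numbers, we obtain
\begin{equation}
\label{half}
\frac{Y_t}{\sqrt t}\to\frac{\pi^2}{3\sqrt6}\,|Z|
\end{equation}
in distribution, for every initial state.

To pass to a single realization, condition on the polygon at a time $s_0$ and
regard each of its corners $j$ as an ancestor.  Attach all later clocks and
cut fractions to the binary trees of descendants.  These trees are
independent, and the evolution of family $j$ depends only on the trees $j-1$,
$j$ and $j+1$.  If $Q_j$ is determined by this evolution and
$\av{Q_j^2}\le C\theta_j^2$, then
\begin{equation}
\label{var}
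{\rm Var}\sum_jQ_j\le5C\sum_j\theta_j^2\le10\pi C\,\theta_{\max}(s_0).
\end{equation}

Take for $Q_j$ the sum of $\delta_i$ over the members of family $j$ with
$Y_i\le x\sqrt t$ at time $t$.  By \eqref{half}, $\av{Q_j}$ tends to the
width of the ancestor times ${\rm erf}(3\sqrt3\,x/\pi^2)$.  Now let
$s_0\to\infty$.  The variance \eqref{var} vanishes, the widths add up to
$2\pi$ in the limit, and $\theta_i/\delta_i\to1$ uniformly.  This proves
\eqref{main-dist}.

\subsection{The largest angle}
\label{sec-max}

A side is shortened but never removed, so we can follow the corner at a given
\emph{end} of a given side forever.  Let $\ell$ be the length of this side
and $\varphi$ the angle at the end.  Let $p$ be the distance from the line of
this side to the far endpoint of the other side that meets it there.

An own chip cuts a fraction $U$ from the other side and $U'$ from the given
one.  It sends $p\to Up$ and $\ell\to(1-U')\ell$, and it increases
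$\cot\varphi$ by $U'\ell/(Up)$.  A chip at a neighbor multiplies $p$ or
$\ell$ by a factor $1-U$.  Put $R=\ln[p/(\ell\sin\varphi_0)]$, so that $R_0$
is the logarithm of the initial ratio of the two sides.  Summing over the own
chips, which occur at times $t_k$, we find
\begin{equation}
\label{end}
\frac{\sin(\varphi_0-\varphi_t)}{\sin\varphi_t}=\sum_{t_k\le t}\Delta_k,
\quad \Delta_k=\frac{U_k'}{U_k}\,e^{-R(t_k-)} .
\end{equation}
This is a sum of the type studied by Kesten \cite{Kesten}.  For uniform cuts
$R$ is again the Laplace walk.  An end keeps its angle while $R$ stays large,
and loses it when $R$ becomes very negative.

Fix $x>0$, let $\theta\to0$, and put
\begin{equation*}
y=\ln(1/\theta),\qquad s=y^{10},\qquad t=x^2/\theta^2 .
\end{equation*}
Call a corner \emph{large} if its angle exceeds $\theta$.  There are never
more than $2\pi/\theta$ large corners.  We say that an end present at time
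$s$ \emph{survives} if it is large at time $s+t$.  We shall show that the
number of survivors is asymptotically Poisson, and that other corners do not
matter.

\medskip\noindent{\it The polygon at time $s$.}  Let $\rho_i$ be the
logarithm of the side ratio of corner $i$ at time $s$.  We use three facts.
First, by \eqref{tail} the average number of large corners is at most
$C/(\theta y^4)$.  Second, $\av{e^{|r_s|/2}}\le\av{e^{|X_s|/2}}\le Ce^s$, so
with probability tending to 1 every large corner has $|\rho_i|\le y^{11}$.
Third, we prove in the appendix that
\begin{equation}
\label{lln}
\theta\sum_{\theta_i>\theta}|\rho_i|\to\frac{36}{\pi}
\end{equation}
in probability, and that the same holds if the sum is restricted to
$\theta_i>\theta+\theta^2$.  In the next two steps we condition on the
polygon at time $s$.

\medskip\noindent{\it One end.}  The chips at a corner and its two neighbors
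occur at total rate 3.  Call their history during $[s,s+t]$ \emph{regular} if
their number lies between $\theta^{-1}$ and $\theta^{-3}$, all fractions lie
in $[\theta^6,1-\theta^6]$, and any $15y$ consecutive chips include an own
chip.  A history is regular with probability $1-O(\theta^3)$.  In a regular
history $R$ changes by $O(y^2)$ between successive own chips.

Suppose that the history is regular.  If $R$ stays above $y^3$, then
\eqref{end} shows that $\varphi$ decreases by less than $\theta^2$.  If $R$
falls below $-y^3$, then some $\Delta_k$ exceeds $\theta^6e^{y^3/2}$, and the
end does not survive.  We can therefore apply \eqref{surv} from the starting
points $R_0\pm y^3$.

The two ends that meet at corner $i$ have $R_0=\pm\rho_i$.  For
$\theta_i>\theta+\theta^2$ their survival probabilities add up to
\begin{equation*}
[1+o(1)]\,\frac{|\rho_i|+O(y^3)}{\sqrt{3\pi t}},
\end{equation*}
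and this is an upper bound for every large corner.  By the first fact above,
the terms $O(y^3)$ contribute $O(1/y)$ in total.  By \eqref{lln}, the sum
$\Lambda$ of all survival probabilities obeys
\begin{equation}
\label{Lambda}
\Lambda\to\frac{36}{\pi\sqrt{3\pi}\,x}=\frac cx
\end{equation}
in probability.

\medskip\noindent{\it Two ends.}  The fate of an end depends only on the
trees of its corner and the two neighbors.  Call two ends \emph{close} if
their corners are at most two sides apart.  Each end is then independent of
all the ends that are not close to it.  We need the probability that two
close ends both survive.  Up to $O(\theta^3)$, this requires that both walks
stay above $-y^3$.

Suppose first that the ends belong to different sides.  The number of sides
between them increases at rate at least 1.  Indeed, if it is 0, a chip at the
common corner separates the ends.  If it is 1, at least one end does not
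belong to the side between them, and a chip at that end inserts another side.
If it is 2, a chip at the middle corner does so.  Except with probability
$O(\theta^3)$, the separation reaches 3 within a time $y^2$, and neither walk
gains more than $y^{11}$ in that time.  The walks are independent afterwards.
By \eqref{surv}, both ends survive with probability $O[(y^{11}\theta)^2]$.

Now take the two ends of the same side.  They form a planar random walk, much
as in the leader problem \cite{leader}.  A chip at either end changes the
coordinate of that end by $\ln U-\ln(1-U')$ and the other coordinate by
$-\ln(1-U')$.  The covariance thus grows as $2t$, and the correlation
coefficient is $1/3$.

We observe this walk at integer times and use two results of Denisov and
Wachtel \cite{DW}.  From a fixed starting point, the probability to remain in
a quadrant for $n$ steps is asymptotically proportional to $n^{-\beta/2}$,
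where
\begin{equation*}
\beta=\frac{\pi}{\arccos(-1/3)}\in(1,2).
\end{equation*}
Conditioned on this event, the position divided by $\sqrt n$ has a limiting
density that is positive in the quadrant.

Consequently the walk remains in the quadrant for $m^2$ steps and ends with
both coordinates above $m$ with probability at least $m^{-\beta}/C$.  By the
Markov property and monotonicity in the starting point, a walk started at
$(m,m)$ remains in the quadrant for $n$ steps with probability at most
$Cm^\beta n^{-\beta/2}$.  Both ends therefore survive with probability
$O[(y^{11}\theta)^\beta]$.

We now apply the Poisson approximation theorem of Ref.~\cite{AGG}.  For
events with this dependence structure, it states that the probability that
none occurs differs from $e^{-\Lambda}$ by at most $b_1+b_2$.  Here $b_1$ is
the sum of the products of the two probabilities over close pairs, including
the diagonal, and $b_2$ is the sum of the joint probabilities over distinct
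close pairs.  There are $O(1/\theta)$ close pairs of large ends, so
$b_1+b_2=O(y^{11\beta}\theta^{\beta-1})\to0$.  With \eqref{Lambda},
\begin{equation}
\label{none}
\Prob\{\text{no end survives}\}\to e^{-c/x}.
\end{equation}

\medskip\noindent{\it Other corners.}  A survivor implies
$\theta_{\max}(t)>\theta$.  Conversely, fix $\eta>0$ and consider a corner
that is large at time $(1+\eta)t$.  If its line of descent always took the
left child during $(s,s+t]$, or always the right child, then some end
survives.  Otherwise the line \emph{switches} from one choice to the other in
this interval.

Consider a tagged corner with a regular history.  By \eqref{child}, it has
$r\ge-6y$ just after taking a right child, so $r\ge-O(y^2)$ just before its
next own chip.  If it then takes the left child, the new ratio is
$\ln[(1-U)/(U+U'e^{-r})]$, whose absolute value is below $y^3$.  The same
holds for a switch in the other direction.

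Apply \eqref{tail} once on $[0,s]$, and once more from the first switch to
time $(1+\eta)t$.  The average number of large corners at time $(1+\eta)t$
whose line has switched is then at most
\begin{equation*}
\frac C\theta\Big[\frac{y}{\sqrt s}\,\frac{y^3}{\sqrt{\eta t}}+\theta^3\Big]\to0 .
\end{equation*}
Together with \eqref{none}, this gives
\begin{align*}
\limsup\Prob\{\theta_{\max}(t)\le\theta\}&\le e^{-c/x},\\
\liminf\Prob\{\theta_{\max}((1+\eta)t)\le\theta\}&\ge e^{-c/x}.
\end{align*}
Since $x$ and $\eta$ are arbitrary, \eqref{main-max} follows.

\subsection{The limiting shape}
\label{sec-shape}

Each side is cut infinitely often from both ends, so it shrinks to a
\emph{contact point} that always lies in its interior.  This point belongs to
$K_\infty$, and the line of the side supports $K_\infty$ there.  Different
sides have different contact points.

Since $\theta_{\max}\to0$, the normals of the sides are dense.  If $K_\infty$
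had a corner, two of these normals would lie strictly inside its normal cone,
and both contact points would coincide with the corner.  This is impossible,
so the tangent is continuous.  That flattening corners give a smooth limit
was shown for general local corner cutting by de Boor \cite{dB}.

A chip between sides of lengths $L$ and $L'$ changes the sum of the squared
side lengths, on average, by at most
\begin{equation*}
-\tfrac13(L^2+L'^2)+\tfrac12LL'\le-\tfrac1{12}(L^2+L'^2).
\end{equation*}
Thus $\av{\sum L_i^2}\le Ce^{-t/6}$.  By the Borel--Cantelli lemma, all sides
are shorter than $e^{-t/13}$ for all large integers $t$.

To each corner $i$ corresponds the arc of $K_\infty$ between the contact
points of its two sides.  The arc lies in the triangle formed by these points
and the corner, so its diameter is at most $2e^{-t/13}$.  Contact points are
therefore dense in the boundary.  They all have different normals, so the
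boundary contains no straight segment and $K_\infty$ is strictly convex.

The curvature of an arc is the angle through which the normal turns along it,
which is $\theta_i$ for the arc of corner $i$.  Let $E_t$ be the union of the
arcs with $\theta_i>e^{-t^{3/4}}$.  By \eqref{main-dist}, the curvature
outside $E_t$ tends to zero in probability.  Choose integer times along which
it is almost surely summable.  The points that lie in all but finitely many
of these $E_t$ then carry the entire curvature.

The set $E_t$ consists of at most $2\pi e^{t^{3/4}}$ arcs of diameter at most
$2e^{-t/13}$, so this set of points has Hausdorff dimension zero.  The normal
maps its part in any arc onto a set of directions of positive measure.  A
H\"older map preserves dimension zero, so the tangent is not H\"older
continuous on any arc.  This proves (iii).

\section{Extensions of the Model}
\label{sec-ext}

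We now let $U$ have any distribution on $(0,1)$ with
$\av{\ln^2[U(1-U)]}<\infty$.  Equation~\eqref{end} is purely geometric and
remains valid.  Write
\begin{equation*}
\Delta_k=U_k'\,e^{W_k},\qquad W_k=-R(t_k-)-\ln U_k .
\end{equation*}
The increment $W_{k+1}-W_k$ equals $\ln(1-U'_k)-\ln U_{k+1}$ plus the effect
of the intervening chips at the two neighbors, which has mean zero.  Hence
$W$ is a nondegenerate random walk with finite variance and drift $-v$, with
$v$ given by \eqref{v}.  The law of $W_1+R_0$ is fixed, and $U'_k$ is
independent of $W_1,\dots,W_k$.

Choose a direction $\mathbf n$ uniformly at random.  Let $\vartheta_t$ be the
angle of the corner that lies furthest along $\mathbf n$.  It decreases to a
limit $\vartheta_\infty$.  At a given time, we follow the end of the
\emph{shorter} side of this corner, so that $R_0\ge0$.  The constants below
depend only on the law of $U$ and on the largest initial angle.

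\medskip\noindent{\it Small chips, $v\le0$.}  The walk $W$ eventually becomes
positive, say first at step $k$.  Its ascending ladder heights have finite
mean, so its overshoots are tight, uniformly in the level \cite{Feller}.
Thus $W_k\le C$ with probability at least $1/2$, whatever the value of
$R_0\ge0$.  Independently, $U'_k$ is at least its median $m$ with probability
at least $1/2$.

When both events occur, $\Delta_1,\dots,\Delta_k$ are all at most $e^C$, and
$\Delta_k\ge m$.  Some partial sum in \eqref{end} then lies in $[m,m+e^C]$.
At that moment $\varphi/\varphi_0\in[\epsilon,1-\epsilon]$ for a constant
$\epsilon>0$.  A new side has appeared whose normal divides the original
angle into two parts, each at most $1-\epsilon$ of the whole.  Consequently
\begin{equation*}
\av{\vartheta_\infty}\le(1-\epsilon/4)\av{\vartheta_t}\quad\text{for all }t.
\end{equation*}
Letting $t\to\infty$ gives $\vartheta_\infty=0$ almost surely.

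If $\theta_{\max}$ had a positive limit, a set of directions of positive
measure would have $\vartheta_\infty>0$.  Hence $\theta_{\max}\to0$, and the
first two paragraphs of Sec.~\ref{sec-shape} show that $K_\infty$ has no
corners.

\medskip\noindent{\it Large chips, $v>0$.}  Now $W_k$ decreases linearly, so
$\sum\Delta_k$ converges.  Every end keeps a positive angle forever, and its
limiting interval of normals consists of normals of $K_\infty$ at the contact
point.  Thus every side shrinks to a corner of $K_\infty$.

The sum $\sum\Delta_k$ is $e^{-R_0}$ times a finite random variable with a
fixed law.  With probability at least $1/2$, the end of the shorter side
therefore retains a fixed fraction $\epsilon$ of its angle.  Given the
history up to time $t$ and the corner selected by $\mathbf n$, the event
$\vartheta_\infty>0$ has probability at least $\epsilon/2$.  By L\'evy's
zero--one law it occurs almost surely.

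Almost every direction thus lies in a limiting interval of normals of
positive length.  Each such interval consists of normals at a single point of
$K_\infty$, so the corners account for the full angle $2\pi$.  This proves
(iv).

For example, if every cut has the same fraction $u$, the limit is smooth
exactly when $u\le1/2$, compared with $1/3$ for de Rham's simultaneous cuts.
Every admissible distribution that is symmetric about $1/2$ is critical.

\section{Discussion}
\label{sec-disc}

Random chipping smooths a polygon only if the chips are small enough in the
logarithmic sense of \eqref{v}, and uniform cuts lie exactly on the
threshold.  The logarithm of the side ratio at a corner then has no drift.
The angle is divided appreciably only when this quantity returns to the
vicinity of zero, which happens of order $\sqrt t$ times in a time $t$.

This is why the scale $\ln N$ found for prescribed angle division \cite{KR}
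becomes $\sqrt{\ln N}$.  The same scale occurs, for a different reason, in
fragmentation with size-dependent rates \cite{HM}.  The largest angles belong
to corners whose walks have stayed away from zero.  By \eqref{main-max}, the
logarithm of the number of chips needed to bring every angle below $\theta$
is of order $\theta^{-2}$.  Sharp corners will thus be present in any
feasible simulation, although the limiting shape has none.

Several questions remain open.  For $v<0$ and cuts bounded away from 0 and 1,
we expect $\theta_{\max}$ to decay as a power of $N$, but we have not proved
this.  We have not determined the full distributions of the area and the
perimeter, whose kinks were noticed in Ref.~\cite{KR}.  It would also be
interesting to know whether randomly chipped polyhedra have a similar
smoothing transition.

\appendix*

\section{Side ratios of the large corners}

Here we prove \eqref{lln}.  Let $\chi$ be a smooth nondecreasing function
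that vanishes below 1 and equals 1 above $1+\eta$.  Put
$F(z)=e^z\chi(e^{-z})$, whose integral $I$ lies between $1/(1+\eta)$ and 1.
Condition on the polygon at a fixed time $s_0$, and measure time $u$ from
$s_0$.  For one family consider
\begin{equation*}
S=\theta\sum_i\chi(\delta_i/\theta)\,\psi(r_i)
=\sum_i\delta_i\,F(Y_i-y)\,\psi(r_i).
\end{equation*}
The drift of $S$ is $\sum_i\delta_iH(Y_i-y,r_i)$, where
\begin{equation*}
H(z,r)=F(z)\,\G\psi(r)+\big\langle[F(z+D)-F(z)]\,\psi(r')\big\rangle .
\end{equation*}
Here $D$ is the increase of $Y$ at an own chip of the tagged corner, and $r'$
is its new ratio.

The function $H$ is continuous in $z$, even in $r$, and zero for $z\ge0$.
For $z<0$,
\begin{equation*}
|F(z+D)-F(z)|\le C\min\{1,\,e^z(e^D-1)\},
\end{equation*}
which is at most $Ce^{z/2}(e^D-1)^{1/2}$.  A child that receives the fraction
$q$ is tagged with probability $q$ and has $e^D=1/q$.  It thus enters with
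the weight
\begin{equation*}
\sqrt{q(1-q)}\le e^{-|r|/2}\,(U/U'+U'/U)^{1/2}.
\end{equation*}
Moreover $\psi(r')\le C\big(1+|r|+|\ln[UU'(1-U)(1-U')]|\big)$.  Averaging
over $U$ and $U'$ gives
\begin{equation}
\label{Hbound}
|H(z,r)|\le Ce^{z/2}e^{-|r|/4}\qquad(z<0).
\end{equation}
Since the term in brackets integrates to zero over $z$, we also have
$\int H(z,r)\,dz=I\,\G\psi(r)$.

For the tagged corner define
\begin{equation*}
J=\int_0^\infty H(Y_u-y,r_u)\,du ,
\end{equation*}
and let $J_+$ be the same integral with $|H|$.  Let $g(z)$ be the average
contribution to $J$ of a cycle that starts at $Y-y=z$.  The occupation
measure of a cycle is $dr$, so $\int g\,dz=3I$.  By \eqref{Hbound}, $g$ is
continuous and is dominated by a mixture, of finite total weight, of
translates of the function that equals $e^{z/2}$ for $z<0$ and vanishes
otherwise.  Hence $g$ is directly Riemann integrable.

The increase of $Y$ in a cycle is nonarithmetic and has the mean
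\eqref{zeta}.  The initial incomplete cycle contributes $o(1)$ as
$y\to\infty$, by \eqref{occ} and dominated convergence.  The key renewal
theorem \cite{Feller} now gives
\begin{equation}
\label{J}
\av J\to\frac{3I}{\pi^2/6}=\frac{18I}{\pi^2}.
\end{equation}
A renewal measure has bounded weight on unit intervals, so the same estimates
give $\av{J_+}\le C$ for all initial states and all $y$.  By the Markov
property, $\av{J_+^2}\le2C^2$.

Let $Q$ be the integral of the drift of $S$ over all times.  It equals
$\delta_0$ times the average of $J$ over the tag.  Therefore
$\av{Q^2}\le C\delta_0^2$ and $\av Q\to18I\delta_0/\pi^2$.

At time $s$, the difference $S-Q$ consists of three terms.  The first is the
initial value of $S$, which is $O(\theta)$.  The second is the integral of
the drift after time $s$.  Its mean absolute value is at most
$C\delta_0\Prob\{\delta>\theta\text{ at time }s\}$, which tends to zero by
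\eqref{tail}.

The third term is a martingale.  A chip affects the contributions of at most
three corners.  The change for corner $i$ vanishes unless $\delta_i>\theta$,
and its mean square is at most $C\theta^2(1+r_i^2)$.  By \eqref{Xr},
$\av{r_u^2}=O(1+u)$.  The variance of the martingale is thus at most
\begin{equation*}
C\theta^2\,\frac{\delta_0}{\theta}\int_0^s\av{1+r_u^2}\,du=O(\theta s^2)\to0 .
\end{equation*}
Hence $S-Q\to0$ in probability for each family.

We sum over the families and use \eqref{var}.  When $\theta\to0$ and then
$s_0\to\infty$, the total of $S$ at time $s$ tends in probability to
$2\pi\cdot18I/\pi^2=36I/\pi$.  The argument is unchanged if $\theta$ is
multiplied by a constant while $s$ is kept the same.

Once $\theta_{\max}(s_0)$ and $\theta$ are small, the indicators of
$\theta_i>\theta$ and of $\theta_i>\theta+\theta^2$ both lie between
\begin{equation*}
\chi\Big(\frac{\delta_i}{(1+\eta)\theta}\Big)\quad\text{and}\quad
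\chi\Big(\frac{(1+\eta)\delta_i}{\theta}\Big).
\end{equation*}
Replacing $\psi(r_i)$ by $|\rho_i|$ changes $S$ by $O(\theta)$ for each
contributing corner.  By \eqref{tail} there are $O(\theta^{-1}y^{-4})$ such
corners on average, so this change is negligible.  Letting $\eta\to0$ proves
\eqref{lln} for both thresholds.

\end{document}
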